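\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\T}{{\mathcal{T}}}

\begin{document}

\title[The minimal rigidity of a torus with one hole]{A short proof of the minimal rigidity theorem for a triangulated torus with one hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 52C25, 05C10\\
Key words and phrases: generic rigidity, torus, tight graph, vertex splitting}

\begin{abstract}
Cruickshank, Kitson and Power have shown that, for the graph of a triangulated torus with a single hole, minimal $3$-rigidity is equivalent both to $(3,6)$-tightness and to constructibility from a triangle by vertex splitting. A short proof is given which rests on Euler's formula and needs no classification of hole boundaries or of small embedded graphs.
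\end{abstract}

\maketitle

\section{Introduction}

A finite simple graph is \emph{$3$-rigid} if placing its vertices generically in $\bR^3$ gives an infinitesimally rigid bar-joint framework, and it is \emph{minimally $3$-rigid} if, in addition, no edge can be deleted without losing this property. Triangulations of the sphere are minimally $3$-rigid, by work of Dehn \cite{dehn} and Gluck \cite{glu} which descends from Cauchy's theorem on convex polyhedra. Triangulations of the other closed surfaces are $3$-rigid by a theorem of Fogelsanger \cite{fog}, but they have more than the $3|V|-6$ edges that minimality allows. One can remove the surplus by making a hole, and ask when the remaining graph is still rigid. For the torus the answer was found by Cruickshank, Kitson and Power \cite{ckp}. The terms in their theorem are recalled in Section \ref{s:graphs}. The boundary of the hole is allowed to repeat vertices and edges.

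\begin{thm}\label{t:main}
For a torus graph $G$ with a single hole, each of the following properties implies the other two.
\begin{enumerate}[(i)]
\item $G$ is minimally $3$-rigid.
\item $G$ is $(3,6)$-tight.
\item $G$ can be obtained from $K_3$ by a sequence of vertex splitting moves.
\end{enumerate}
\end{thm}

The difficulty lies in showing that (ii) implies (iii), that is, in finding an edge whose contraction preserves tightness. In \cite{ckp} the possible hole boundaries are sorted into $17$ types, and critical separating cycles are used to reduce to graphs with at most $9$ vertices. These graphs are then examined by means of homology classes of edges and a case analysis over the boundary types. Kastis and Power \cite{kas-pow} take a similar route for the projective plane, and Power \cite{pow} has shown that every closed surface carries only finitely many contraction-minimal cellular $(3,6)$-tight graphs. We also mention the recent proof of Graver's maximality conjecture by Jackson and Tanigawa \cite{jac-tan}, which yields a combinatorial characterisation of generic independence in three dimensions. None of these results is used here.

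Our purpose is to prove Theorem \ref{t:main} without any enumeration. The main new point is an absorption lemma, Lemma \ref{l:absorb}, which says that a subgraph with too many edges can be enlarged, still having too many edges, so as to contain any given tight subgraph that winds around the torus. We are therefore free to prescribe part of the obstruction to a contraction, and a suitable edge is then easily located. If $G$ has a proper tight subgraph that is cellularly embedded, there is such an edge leaving a maximal one. If not, and $G$ has at least $6$ vertices, there is one at a vertex of degree at most $5$.

Several ingredients are taken from earlier work, although we prove them in the form needed. The scheme of contracting edges that lie on two faces, the filling in of triangulated regions, the count in Lemma \ref{l:key} and the counting of chords around a vertex of small degree are from \cite[Sections 4 and 5]{ckp}. The maximal subgraph in Lemma \ref{l:proper} plays the part of the nested critical cycles of \cite[Lemma 6.1]{ckp}. The use of Euler's formula in Section \ref{s:graphs} follows \cite[Section 3]{pow}. Tight subgraphs of contraction-minimal surface graphs are also exploited, for a different count, in \cite{ckps}, and combining the obstructions at a vertex of small degree is a familiar device from proofs of Laman's theorem \cite{lam}.

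Section \ref{s:graphs} contains the definitions and the background facts that we quote. In Section \ref{s:contraction} we prove the absorption lemma and apply it to contractions. In Section \ref{s:construction} we find the required edge and deduce the theorem.

\section{Tight graphs in the torus}\label{s:graphs}

All graphs are finite and simple. The \emph{freedom number} of a graph $K$ is $f(K)=3|V(K)|-|E(K)|$. It satisfies
\[
f(K\cup L)=f(K)+f(L)-f(K\cap L).
\]
A graph with at least $3$ vertices is \emph{$(3,6)$-tight}, or simply \emph{tight}, if its freedom number is $6$ and each subgraph with at least $3$ vertices has freedom number at least $6$. It is immediate that a tight subgraph of a tight graph is an induced subgraph, and that a tight graph other than $K_3$ has minimum degree at least $3$. Tight graphs are also $2$-connected, since if $K$ and $L$ each have at least $2$ vertices, and share at most one, then $f(K\cup L)\geq 5+5-3$.

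In a \emph{vertex splitting move} one chooses a vertex $v$ and two of its neighbours $a,b$, adds a new vertex $w$ joined to $v,a,b$, and replaces some (possibly none) of the other edges $vx$ by the edges $wx$. We quote two facts from rigidity theory.
\begin{enumerate}
\item[(R1)] A minimally $3$-rigid graph with at least $3$ vertices is tight (Maxwell's condition; see \cite{gra-ser-ser}).
\item[(R2)] Vertex splitting moves preserve minimal $3$-rigidity (Whiteley \cite{whi}).
\end{enumerate}

\begin{definition}\label{d:hole}
A \emph{torus graph with a single hole} is a simple graph embedded in the torus, with every face an open disc, such that one face is designated as the \emph{hole} and each of the others, the \emph{triangular faces}, is bounded by a $3$-cycle. The class of those that are tight is denoted $\T$.
\end{definition}

In \cite{ckp} such a graph is specified by a simplicial map, injective on $2$-simplexes, from a triangulated disc to a triangulated torus, and it is what remains when the image of the interior of the disc is removed. The map is injective on this interior, so the removed set is an open disc and Definition \ref{d:hole} covers all of these graphs.

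\subsection{Cellular subgraphs}
Let $G$ be a torus graph with a single hole. The \emph{regions} of a subgraph $K$ are the components of its complement in the torus; the word \emph{face} is kept for the regions of $G$. We call $K$ \emph{cellular} if all its regions are open discs, and \emph{essential} if it contains a cycle that is not null-homotopic. The following facts are standard (see \cite{moh-tho}). The first is a case of Youngs' theorem \cite{you} that minimum genus embeddings of connected graphs are cellular.
\begin{enumerate}
\item[(T1)] A connected nonplanar subgraph is cellular.
\item[(T2)] A connected subgraph that contains a cellular subgraph is cellular. So is the union of two cycles that share just one vertex and cross there.
\item[(T3)] A cellular subgraph is connected, it meets every essential cycle, and its cycles generate the first homology group $\bZ^2$ of the torus.
\end{enumerate}

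The \emph{length} $|R|$ of a disc region $R$ is the length of its boundary walk, so that an edge with $R$ on both sides counts twice. If $K$ has no vertex of degree $1$ then a boundary walk never immediately retraces an edge, and so its nontrivial closed subwalks have length at least $3$. For cellular $K$, Euler's formula says that there are $|E(K)|-|V(K)|$ regions. Their lengths are at least $3$ and sum to $2|E(K)|$, and hence
\begin{equation}\label{e:euler}
f(K)=\sum_R\,(|R|-3),
\end{equation}
where $R$ runs over the regions of $K$.

Let $G\in\T$ and let $R$ be a disc region of some subgraph. Write $G_R$ for the graph obtained from $G$ by deleting the vertices and edges inside $R$. Its regions are $R$ and the faces outside $R$. Thus $G_R$ is cellular, and $G_R=G$ only when $R$ is a face. We say that $R$ is \emph{critical} if $G_R$ is tight.

\begin{lemma}\label{l:regions}
Let $G\in\T$ and let $R$ be a disc region of a subgraph of $G$.
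\begin{enumerate}[(i)]
\item The hole has length $9$.
\item If $R$ contains the hole then $|R|\geq 9$, with equality if and only if $R$ is critical. Otherwise $R$ is critical if and only if $|R|=3$.
\item Every region of a tight cellular subgraph is critical.
\end{enumerate}
In particular a disc region of length $3$ is always critical.
\end{lemma}

\begin{proof}
Applying \eqref{e:euler} to $G$ gives (i). Applying it to $G_R$ shows that $f(G_R)$ is $|R|-3$ if $R$ contains the hole and $|R|+3$ if not, and (ii) follows since $f(G_R)\geq 6$. For a tight cellular subgraph the sum in \eqref{e:euler} is $6$. The region containing the hole contributes at least $6$ and no term is negative, which gives (iii).
\end{proof}

\section{Contraction moves and the absorption lemma}\label{s:contraction}

Let $G\in\T$. An edge $e=vw$ is an \emph{$FF$ edge} if it lies on two triangular faces, $vwa$ and $vwb$ say. We call $a$ and $b$ the \emph{apexes} of $e$. They are distinct, for otherwise the two faces would form a sphere. An $FF$ edge is \emph{contractible} if it lies on no further $3$-cycle. In this case, shrinking $e$ to a vertex and each of its two faces to an edge produces a torus graph with a single hole, $G/e$. It has one vertex and three edges fewer than $G$, so $f(G/e)=6$, and $G$ is recovered from it by a vertex splitting move.

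A contractible edge $e$ is \emph{admissible} if $G/e\in\T$. For example, an $FF$ edge at a vertex $v$ of degree $3$ is admissible, since it is contractible and $G/e$ is isomorphic to the tight graph $G-v$.

The next lemma will be applied to $G/e$ when $e$ is not admissible.

\begin{lemma}\label{l:absorb}
Let $H$ be a torus graph with a single hole, and suppose that some subgraph with at least $3$ vertices has freedom number at most $5$. Then $H$ has a connected nonplanar subgraph $M$ with $f(M)\leq 5$. Moreover, if $L$ is any essential tight subgraph of $H$ then $M$ can be chosen to contain $L$.
\end{lemma}

\begin{proof}
Among the subgraphs with at least $3$ vertices and freedom number at most $5$, let $K$ have fewest vertices. Being simple, $K$ has at least $5$ vertices, and by minimality it is connected and has minimum degree at least $4$. It has too many edges to be planar. This proves the first assertion, and shows that $K$ is cellular, by (T1).

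Given $L$, put $J=K\cap L$ and $N=K\cup L$. Then $J$ is nonempty by (T3), $N$ is cellular by (T2), and
\[
f(N)\leq 11-f(J).
\]
If $f(J)\geq 6$ we take $M=N$. Otherwise $J$ is a single vertex, with $f(J)=3$, or a single edge, with $f(J)=5$. Call a region of $N$ \emph{mixed} if its boundary contains both an edge not in $K$ and an edge not in $L$.

We claim that there are at least two mixed regions. An essential cycle of $L$ meets $K$ only in $J$, and the vertices of $J$ cut it into one or two arcs. Since $J$ is simply connected, one of these arcs, $P$ say, is not homotopic, with endpoints fixed, to a path in $J$. The interior of $P$ lies in a region $R$ of $K$ and divides it into two discs. Each disc is bounded by $P$ and a subwalk of the boundary of $R$. This subwalk is homotopic to $P$ and so contains an edge of $K$ that is not in $L$. Consider the region of $N$ that lies along this edge within the disc. It is a proper subset of $R$, and so its boundary also contains an edge that is not in $K$. Thus each of the two discs contains a mixed region.

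As there is only one hole, some mixed region $Q$ does not contain it. Cut the boundary walk of $Q$ at every visit to a vertex of $J$. Each piece lies in $K$ or in $L$, and there is a piece of each kind that does not lie in $J$. These two pieces have length at least $2$, since $H$ is simple. If $J$ is a vertex then they are closed, and they have length at least $3$ because $N$ has no vertex of degree $1$. In both cases $|Q|\geq 9-f(J)$.

Now form $M$ by adding to $N$ all the vertices and edges of $H$ inside $Q$. This replaces $Q$ by triangular faces, and so \eqref{e:euler} gives
\[
f(M)=f(N)-(|Q|-3)\leq (11-f(J))-(6-f(J))=5. \qedhere
\]
\end{proof}

\begin{lemma}\label{l:key}
Let $G\in\T$ and let $e$ be a contractible edge that is not admissible. Then $e$ lies in a cellular induced subgraph $Y\neq G$ such that either $Y$ is tight, or $f(Y)=7$ and $Y$ contains neither apex of $e$. Moreover, if $L$ is an essential tight subgraph of $G$ that omits an endpoint of $e$ then $Y$ can be chosen to contain $L$.
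\end{lemma}

\begin{proof}
The contraction carries $L$, if one is given, isomorphically onto an essential subgraph of $G/e$. Let $M\subseteq G/e$ be provided by Lemma \ref{l:absorb}, chosen to contain this subgraph. Since $M$ cannot be a subgraph of $G$, it contains the contracted vertex. Let $Y$ be the subgraph of $G$ induced by the preimage of $V(M)$. Then $Y$ contains $e$ and $L$. It is connected and has the nonplanar minor $M$, so it is cellular. If $Y$ contains $k$ apexes of $e$ then contracting $e$ in $Y$ removes one vertex and $1+k$ edges, and hence
\[
6\leq f(Y)\leq f(M)+3-(1+k)\leq 7-k.
\]
Thus $k\leq 1$, so that $Y\neq G$, and $Y$ is tight unless $f(Y)=7$ and $k=0$.
\end{proof}

\section{Construction by vertex splitting}\label{s:construction}

We now show that every graph in $\T$ with at least $6$ vertices has an admissible edge. By a \emph{corner} at a vertex we mean the sector between two consecutive edges there.

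\begin{lemma}\label{l:proper}
If $G\in\T$ has a proper tight cellular subgraph then $G$ has an admissible edge.
\end{lemma}

\begin{proof}
Let $X$ be a maximal proper tight cellular subgraph and let $R$ be a region of $X$ that is not a face of $G$. By Lemma \ref{l:regions}, either $|R|=3$, or $R$ contains the hole and $|R|=9$. The hole cannot run along the whole boundary of $R$, since this would account for all nine sides of the hole and make it equal to $R$. So $R$ contains a triangular face $wxy$ with $xy$ an edge of $X$. Since $X$ is induced and this face is not a region of $X$, the vertex $w$ lies inside $R$.

One of $wx$, $wy$ is an $FF$ edge. If not, the two corners at $w$ on either side of the face $wxy$ both belong to the hole, and they are distinct because $\deg w\geq 3$. Joining them through the hole gives a simple closed curve in the disc $R$ which meets $G$ only at $w$ and separates $x$ and $y$ from the other neighbours of $w$. This is impossible since $G$ is $2$-connected. So we may assume that $e=wx$ is an $FF$ edge, and we show that it is admissible.

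If $w$ has a third neighbour in $X$ then adding $w$ and three edges to $X$ gives a tight cellular subgraph, which must be $G$. Then $w$ has degree $3$ and $e$ is admissible. Assume therefore that $x$ and $y$ are the only neighbours of $w$ in $X$.

To see that $e$ is contractible, let $C=wxz$ be a $3$-cycle with $z\neq y$. Then $C$ meets $X$ only at $x$, and it divides $R$ into two disc regions of $X\cup C$. These have lengths $3+p$ and $3+q$, where $p$ and $q$ are the lengths of complementary closed subwalks of the boundary of $R$. If $p$ or $q$ is zero then one of the two regions has length $3$ and is critical. Otherwise $p,q\geq 3$, so $R$ contains the hole and $p+q=9$. Both regions then have length at most $9$, and the one containing the hole is critical. In either case we have a critical region $Q$, and $G_Q$ is a tight cellular subgraph containing $X\cup C$. By maximality $G_Q=G$, so $Q$ is a face. As it lies along the $FF$ edge $e$ it is a triangular face, with boundary $C$. Thus $e$ is contractible.

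If $e$ were not admissible then Lemma \ref{l:key}, with $L=X$, would give a proper cellular subgraph containing $X$ and $w$. It would contain the apex $y$ and so be tight, contrary to the maximality of $X$.
\end{proof}

\begin{lemma}\label{l:admissible}
Every graph $G\in\T$ with at least $6$ vertices has an admissible edge.
\end{lemma}

\begin{proof}
Suppose that $G$ has no admissible edge. By Lemma \ref{l:proper} it has no proper tight cellular subgraph, and this has two consequences.
\begin{enumerate}
\item[(a)] Every nonfacial $3$-cycle is essential.
\item[(b)] An essential tight subgraph that contains an apex of a contractible edge contains both endpoints of that edge.
\end{enumerate}
Indeed, a null-homotopic $3$-cycle bounds a critical region $R$, and $G_R=G$ means that $R$ is a face. If (b) failed then Lemma \ref{l:key} would give a proper tight cellular subgraph.

\medskip
\noindent\emph{Step 1: a vertex of small degree.}
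Let $h(v)$ be the number of corners at $v$ that belong to the hole. The degrees sum to $6|V(G)|-12$ and the hole has $9$ corners, so
\[
\sum_{v\in V(G)}\bigl(6-\deg v-h(v)\bigr)=3.
\]
A vertex $v$ of degree $3$ lies on no $FF$ edge, since such an edge would be admissible. Hence $h(v)\geq 2$, and the edges at $v$ account for at least four of the nine sides of the hole. No two vertices of degree $3$ are adjacent, since deleting them would leave a subgraph with freedom number $5$. So there are at most two such vertices, and together they contribute at most $2$ to the sum. It follows that there is a vertex $v$, of degree $d\geq 4$, with $d+h(v)\leq 5$.

List the neighbours of $v$ in cyclic order as $v_1,\dots,v_d$, with subscripts modulo $d$. If $d=5$ then $h(v)=0$, and we call all five edges $vv_i$ \emph{spokes}. If $d=4$ then we choose the labels so that $vv_1v_2$, $vv_2v_3$ and $vv_3v_4$ are triangular faces, and we call only $vv_2$ and $vv_3$ spokes. Each spoke $vv_i$ is an $FF$ edge with apexes $v_{i-1}$ and $v_{i+1}$, and $v_i$ is an apex of a neighbouring spoke.

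\medskip
\noindent\emph{Step 2: every spoke is contractible.}
If a spoke $vv_i$ is not contractible then $v_i$ lies on a \emph{chord}, that is, an edge between nonconsecutive neighbours of $v$. Suppose that no spoke is contractible. If $d=5$ there are at least three chords, so the $6$ vertices $v,v_1,\dots,v_5$ span at least $13$ edges, contrary to tightness. If $d=4$ then $v_1v_3$ and $v_2v_4$ are chords, so $v,v_1,\dots,v_4$ span at least $9$ edges and induce a proper tight subgraph. This subgraph is cellular by (T2), since the cycles $vv_1v_3$ and $vv_2v_4$ cross at $v$, and again we have a contradiction.

So some spoke is contractible. If not all are, there are consecutive spokes $vv_i$ and $vv_j$ of which only $vv_i$ is contractible. A nonfacial $3$-cycle through $vv_j$ is tight, and is essential by (a). It contains the apex $v_j$ of $vv_i$ but not the endpoint $v_i$, contrary to (b).

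\medskip
\noindent\emph{Step 3: combining two obstructions.}
By Lemma \ref{l:key}, each spoke $vv_i$ lies in a proper cellular induced subgraph $Y_i$ which, not being tight, has $f(Y_i)=7$ and omits $v_{i-1}$ and $v_{i+1}$.

Suppose that $v$ has degree at most $2$ in $Y_i$. Then $f(Y_i-v)\leq 6$. Also, deleting $v$ lowers the rank of the cycle space by at most one, so $Y_i-v$ is essential by (T3). Thus $Y_i-v$ is an essential tight subgraph which contains $v_i$ and omits $v$. This contradicts (b) for a neighbouring spoke.

It follows that $d=5$ and that the neighbours of $v$ in $Y_i$ are exactly $v_i$, $v_{i+2}$ and $v_{i+3}$. In $Z=Y_1\cap Y_3$, therefore, the neighbours of $v$ are $v_1$ and $v_3$. These are not adjacent, since $vv_1$ is contractible. Hence $f(Z-v)\geq 6$, whether $Z-v$ has two vertices or more. So $f(Z)\geq 7$ and
\[
f(Y_1\cup Y_3)=7+7-f(Z)\leq 7.
\]
Now $v_4$ lies in $Y_1$ but not $Y_3$, while $v_5$ lies in $Y_3$ but not $Y_1$. Adding the edge $v_4v_5$ to $Y_1\cup Y_3$ thus gives a tight cellular subgraph. It omits $v_2$, and this contradiction completes the proof.
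\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
That (i) implies (ii) is (R1). That (iii) implies (i) follows from (R2), since $K_3$ is minimally $3$-rigid. We show that (ii) implies (iii) by induction on the number of vertices. The tight graphs with at most $5$ vertices are $K_3$, $K_4$ and $K_5$ with an edge deleted, and each of the last two arises from its predecessor by a vertex splitting move. If $G\in\T$ has at least $6$ vertices then it has an admissible edge $e$, by Lemma \ref{l:admissible}. The graph $G/e$ lies in $\T$ and so satisfies (iii), and one more vertex splitting move gives $G$.
\end{proof}

\end{document}
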